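\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools,esint}
\usepackage[a4paper,top=3cm,bottom=2.5cm,left=2cm,right=2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{rmk}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Ln}{\mathscr L^n}
\newcommand{\dive}{\operatorname{div}}

\begin{document}

\title[Approximate differentiability of BV functions in CC spaces]{An elementary proof of the approximate differentiability of BV functions in Carnot-Carath\'eodory spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Don and Vittone that functions with bounded variation in a Carnot-Carath\'eodory space are approximately differentiable almost everywhere. Jerison's Poincar\'e inequality and the ball estimates of Nagel, Stein and Wainger are replaced by one application of the inverse function theorem. No smooth approximation is needed, and the space need not be equiregular.
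\end{abstract}
\maketitle

\section{Introduction}
A function with bounded variation ($BV$) in $\R^n$ has, at almost every point, a first order Taylor expansion in the $L^1$ sense. This fact goes back to Calder\'on and Zygmund, see \cite{CZ} and \cite[Theorem 3.83]{AFP}. It was extended to Carnot groups by Ambrosio and Magnani \cite{AM} and to equiregular {\em Carnot-Carath\'eodory (CC) spaces} by Don and Vittone \cite[Theorem 1.1]{DV}. The purpose of this note is to prove the latter result by elementary means.

By a CC space we mean $\R^n$ with the distance generated by a family $X=(X_1,\dots,X_m)$ of smooth, pointwise linearly independent vector fields that satisfy the H\"ormander condition. A function $u$ belongs to $BV_{X,loc}$ when its distributional derivative $D_Xu$ along these fields is a Radon measure. We write $D^s_Xu$ for the part of $D_Xu$ that is singular with respect to the Lebesgue measure $\Ln$; the remaining definitions are in Section \ref{sec:prelim}.

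\begin{theorem}\label{teo:main}
Let $\Omega$ be an open subset of a CC space $(\R^n,X)$, let $u\in BV_{X,loc}(\Omega;\R^k)$ and write $D_Xu=v\Ln+D^s_Xu$. Then, for $\Ln$-almost every $p\in\Omega$, the function $u$ is approximately $X$-differentiable at $p$ and its approximate $X$-gradient at $p$ is $v(p)$.
\end{theorem}

This contains \cite[Theorem 1.1]{DV}, where the space is also assumed to be equiregular and to have bounded balls.

The proof in \cite{DV} goes through a weighted integral inequality, which is obtained by a double dyadic summation from two substantial results. One is the volume estimate for CC balls of Nagel, Stein and Wainger \cite{NSW}. The other is the Poincar\'e inequality of Jerison \cite{Jerison}, transferred to $BV_X$ by the approximation theorem of \cite{FSSC,GN}. The weighted inequality can be avoided by a telescoping argument. Indeed, it is well understood that doubling and a Poincar\'e inequality lead to differentiability theorems, see \cite{Bjorn,DIKS} and the recent \cite{LL}. However, this shorter route still rests on the two results above. Lanconelli and Morbidelli \cite{LM} simplified Jerison's proof, but for H\"ormander vector fields their method requires a description of the balls by almost exponential maps, which in turn builds on \cite{NSW}.

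We use none of these results. Differentiability at $p$ only involves balls centered at $p$, so all constants may depend on $p$, and what is needed about such balls can be proved quickly. After a blow-up at $p$, the vector fields depend smoothly on the scale $r$, up to and including $r=0$. We apply the inverse function theorem to a composition of their flows, {\em treating $r$ as one of the variables}. This gives at once the volume of $B(p,r)$ and a family of horizontal flows that spreads each point of $B(p,r)$ over the whole ball (Proposition \ref{prop:spread}). The effect of such flows on a $BV_X$ function is read directly from the definition of $D_Xu$ (Lemma \ref{lem:flow}). It follows that the mean error $a(r)$ of the first order expansion on $B(p,r)$ satisfies
\[
a(r)\leq a(r/2)+o(r),
\]
whence $a(r)=o(r)$. Besides calculus, we quote only the Chow-Rashevsky theorem and the Lebesgue differentiation theorem. We do not address the weighted inequality or the other results of \cite{DV}.

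The individual ideas have well-known sources. Lemma \ref{lem:blowup} is the classical nilpotent approximation \cite{Bellaiche,Jean}, of which we prove the small part we need. The maximal rank argument in Proposition \ref{prop:spread} is due to Krener \cite{Krener}, and going back along the same flows is a standard step in the proof of the Chow-Rashevsky theorem \cite{ABB}. Averaging over families of horizontal curves is the method of \cite{Jerison,LM}, and \cite{LM} is the work closest to ours: Proposition \ref{prop:spread} and Lemma \ref{lem:flow} together amount to a Poincar\'e inequality with a fixed center. Passing to unit scale in order to prove a Poincar\'e inequality also appears in \cite[Section 5]{MM}, where Jerison's theorem is then invoked. The final iteration is a form of the usual telescoping. Our contribution is to combine these ideas so that almost exponential maps and their Jacobian estimates become unnecessary.

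Section \ref{sec:prelim} collects the preliminaries on CC spaces (Section \ref{sec:CC}) and on $BV_X$ functions (Section \ref{sec:BV}). Theorem \ref{teo:main} is proved in Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Carnot-Carath\'eodory spaces and their blow-up}\label{sec:CC}
The {\em commutators of length $1$} are $X_1,\dots,X_m$; if $Z,Z'$ are commutators of lengths $\ell,\ell'$, then $[Z,Z']$ is a commutator of length $\ell+\ell'$. The {\em H\"ormander condition} holds at a point if the commutators span $\R^n$ there, and we assume it at every point.

An absolutely continuous curve $\gamma$ is {\em subunit} if $\dot\gamma=\sum_ih_iX_i(\gamma)$ a.e., with $h_i$ measurable and $\sum_ih_i^2\leq1$. We let $d(p,q)$ be the infimum of the times in which a subunit curve can go from $p$ to $q$. By the Chow-Rashevsky theorem (see \cite[Chapter 3]{ABB}), $d$ is a distance that induces the Euclidean topology. Its open balls are denoted by $B(p,r)$, or by $B_r$ once $p$ is fixed.

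We write $e^{tZ}$ for the local flow of a vector field $Z$. A map of the form
\[
\Phi=e^{t_NX_{i_N}}\circ\dots\circ e^{t_1X_{i_1}}
\]
will be called a {\em horizontal translation} of {\em length} $\ell=|t_1|+\dots+|t_N|$. It satisfies $d(q,\Phi(q))\leq\ell$ wherever it is defined.

\begin{lemma}[Blow-up]\label{lem:blowup}
Let $p\in\R^n$. There exist positive integers $w_1,\dots,w_n$ and a diffeomorphism $F$ between neighborhoods of $0$ and of $p$, with $F(0)=p$, for which the following holds. Set
\[
\delta_r(x)\coloneqq(r^{w_1}x_1,\dots,r^{w_n}x_n),\qquad G_r\coloneqq F\circ\delta_r,
\]
and, for $r\neq0$, let $X_i^r$ be the pull-back of $rX_i$ by $G_r$. Then $X_i^r(x)$ extends to a smooth function of $(r,x)$ on a neighborhood of $\{0\}\times\R^n$, and $X^0_1,\dots,X^0_m$ satisfy the H\"ormander condition near $0$.
\end{lemma}
\begin{proof}
Taking commutators in order of increasing length, choose $Y_1,\dots,Y_n$, of lengths $w_1,\dots,w_n$, that form a basis at $p$ and are such that any commutator of length $\ell$ is, at $p$, a linear combination of the $Y_j(p)$ with $w_j\leq\ell$. The map $F(x)\coloneqq e^{x_nY_n}\circ\dots\circ e^{x_1Y_1}(p)$ is a diffeomorphism near $0$, and we use $x$ as coordinates around $p$. Differentiating first in $x_n$, then in $x_{n-1}$ and so on, we get for every smooth $\varphi$ and every multi-index $\alpha$
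\begin{equation}\label{eq:coord}
\partial^\alpha\varphi(0)=Y_1^{\alpha_1}\cdots Y_n^{\alpha_n}\varphi(0).
\end{equation}

We claim that
\begin{equation}\label{eq:order}
(Z_1\cdots Z_Nx_j)(0)=0\qquad\text{for all commutators $Z_1,\dots,Z_N$ of total length $<w_j$.}
\end{equation}
We argue by induction on $N$, the case $N=0$ being trivial. Exchanging two adjacent factors changes the product by a product of $N-1$ commutators with the same total length. By induction, the left-hand side of \eqref{eq:order} is therefore independent of the order of the factors. Moreover, it depends on $Z_1$ only through $Z_1(0)$, and linearly. Hence we can bring each factor in turn to the first place and replace it by a combination of $Y_l$'s of no greater length. After reordering, \eqref{eq:coord} leaves us with a combination of the numbers $\partial^\alpha x_j(0)$ with $w\cdot\alpha<w_j$. All of them vanish, and the claim follows.

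Put $a_{ij}\coloneqq X_ix_j$, so that
\[
X_i^r(x)=\sum_{j=1}^n r^{1-w_j}a_{ij}(\delta_rx)\,\partial_j.
\]
By \eqref{eq:coord} and \eqref{eq:order} we have $\partial^\alpha a_{ij}(0)=0$ whenever $w\cdot\alpha<w_j-1$. Thus the smooth function $(r,x)\mapsto a_{ij}(\delta_rx)$ is $O(r^{w_j-1})$ for each $x$ and, by Taylor's formula in $r$, it is $r^{w_j-1}$ times a smooth function. This gives the extension.

Finally, let $Y_j^r$ be formed from $X_1^r,\dots,X_m^r$ as $Y_j$ is from $X_1,\dots,X_m$. For $r\neq0$ it is the pull-back of $r^{w_j}Y_j$ by $G_r$, hence $Y_j^r(0)=\partial_j$. By continuity $Y_j^0(0)=\partial_j$, so $Y_1^0,\dots,Y_n^0$ span $\R^n$ near $0$.
\end{proof}

\subsection{Functions with bounded \texorpdfstring{$X$}{X}-variation and approximate differentiability}\label{sec:BV}
Let $\Omega\subseteq\R^n$ be open. A function $u\in L^1_{loc}(\Omega)$ belongs to $BV_{X,loc}(\Omega)$ if there is a vector Radon measure $D_Xu=(D_{X_1}u,\dots,D_{X_m}u)$ such that
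\begin{equation}\label{eq:BV}
\int\psi\,dD_{X_i}u=-\int u\,\dive(\psi X_i)\,d\Ln\qquad\text{for all }\psi\in C^\infty_c(\Omega),\ i=1,\dots,m.
\end{equation}
We write $u\in C^1_X(\Omega)$ if $u$ is continuous and $D_Xu$ has a continuous density, which is denoted by $Xu$. Vector-valued functions are treated componentwise, and we always work with Borel representatives. The next definition is that of \cite{DV}.

\begin{definition}[Approximate $X$-differentiability]\label{def:diff}
A function $u\in L^1_{loc}(\Omega;\R^k)$ is {\em approximately $X$-differentiable} at $p\in\Omega$ if there are $z\in\R^k$ and an $\R^k$-valued function $f$, of class $C^1_X$ near $p$, such that $f(p)=0$ and
\[
\fint_{B(p,r)}|u-z-f|\,d\Ln=o(r)\qquad\text{as }r\to0.
\]
In this case $z$ is the approximate limit of $u$ at $p$, and $Xf(p)$ is called the {\em approximate $X$-gradient} of $u$ at $p$.
\end{definition}

We check in Remark \ref{rmk:unique} that $Xf(p)$ does not depend on the choice of $f$. The Lebesgue differentiation theorem will be used in the following standard form, which asks for no uniformity in the doubling condition; see \cite[Theorem 2.8.17 and Section 2.9]{Federer} or \cite[Section 3.4]{HKST}.

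\begin{theorem}\label{teo:lebesgue}
Assume that $\limsup_{r\to0}\Ln(B(p,2r))/\Ln(B(p,r))<\infty$ for every $p\in\Omega$. Let $h\in L^1_{loc}(\Omega)$ and let $\sigma$ be a positive Radon measure on $\Omega$, singular with respect to $\Ln$. Then, for $\Ln$-almost every $p\in\Omega$,
\[
\lim_{r\to0}\fint_{B(p,r)}|h-h(p)|\,d\Ln=0\qquad\text{and}\qquad\lim_{r\to0}\frac{\sigma(B(p,r))}{\Ln(B(p,r))}=0.
\]
\end{theorem}

\section{Approximate differentiability of BV functions}\label{sec:proof}
The following proposition contains all the geometry we need. Its constants depend on $p$, but not on $r$.

\begin{proposition}\label{prop:spread}
Let $p\in\R^n$. There exist $Q\in\mathbb N$, $C\geq1$ and a Euclidean ball $T\subseteq\R^n$ such that, for every small enough $r>0$,
\begin{itemize}
\item[(i)] $C^{-1}r^Q\leq\Ln(B_r)\leq Cr^Q$;
\item[(ii)] there are horizontal translations $\Phi_t$, $t\in T$, of length at most $Cr$, such that $\Phi_t(q)$ is a smooth function of $(t,q)\in T\times B_r$ and
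\[
\fint_{B_r}\varphi\,d\Ln\leq C\int_T\varphi(\Phi_t(q))\,dt\qquad\text{for all $q\in B_r$ and all Borel $\varphi\geq0$.}
\]
\end{itemize}
\end{proposition}
\begin{proof}
We use the notation of Lemma \ref{lem:blowup}. Let $O$ be an open neighborhood of $0$ in which $X^0$ satisfies the H\"ormander condition. Given indices $i_1,\dots,i_N$, set
\[
\phi^r_t\coloneqq e^{t_NX^r_{i_N}}\circ\dots\circ e^{t_1X^r_{i_1}},\qquad t\in\R^N.
\]
Choose $N\geq0$ as large as possible so that, for suitable indices and some $\tau\in\R^N$, the map $t\mapsto\phi^0_t(0)$ is an immersion at $\tau$ and $\phi^0_\tau(0)\in O$. This map embeds a small neighborhood of $\tau$ as an $N$-dimensional submanifold $M\subseteq O$. If some $X_i^0$ were not tangent to $M$ at a point $\phi^0_{\tau'}(0)$, then adding the index $i_{N+1}=i$ would give an immersion at $(\tau',0)$, against the choice of $N$. So all the $X^0_i$, and hence their commutators, are tangent to $M$. It follows that $N=n$.

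Let $\Psi^r_t\coloneqq(\phi^r_\tau)^{-1}\circ\phi^r_t$. The map
\[
(r,x,t)\longmapsto\big(r,x,\Psi^r_t(x)\big)
\]
is smooth near $(0,0,\tau)$, sends this point to the origin, and has invertible differential there. By the inverse function theorem there are $R>0$ and Euclidean balls $T$ and $U$, centered at $\tau$ and $0$, with the following property:
\begin{equation}\label{eq:IFT}
\parbox{13.5cm}{for all $(r,x)\in[0,R]\times\overline U$, the map $t\mapsto\Psi^r_t(x)$ is a diffeomorphism of $T$ onto a set containing $U$, and its Jacobian is bounded independently of $(r,x)$.}
\end{equation}

We now return to the original space. For $0<r\leq R$, the map $G_r$ takes the flow of $X_i^r$ to that of $rX_i$. Hence $G_r\circ\Psi^r_t=\Phi^r_t\circ G_r$ on $U$, where
\[
\Phi^r_t\coloneqq e^{-r\tau_1X_{i_1}}\circ\dots\circ e^{-r\tau_nX_{i_n}}\circ e^{rt_nX_{i_n}}\circ\dots\circ e^{rt_1X_{i_1}}
\]
is a horizontal translation of length less than $Lr$, for a constant $L$ independent of $r$ and of $t\in T$. We claim that, for some $c>0$ independent of $r$,
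\begin{equation}\label{eq:box}
B_{cr}\subseteq G_r(U)\subseteq B_{Lr}.
\end{equation}
The second inclusion follows from \eqref{eq:IFT} with $x=0$. As for the first, the fields $X^r_i$ are bounded on $[0,R]\times\overline U$. A subunit curve starting at $p$, when read through $G_r$, therefore has Euclidean speed $O(1/r)$ while it is in $U$, and it needs time at least $cr$ to reach $\partial U$.

On $U$ the Jacobian $|\det\nabla G_r|$ is comparable to $r^Q$, where $Q\coloneqq w_1+\dots+w_n$. Thus \eqref{eq:box} gives (i). To prove (ii), put $\varrho\coloneqq r/c$, so that $B_r\subseteq G_\varrho(U)$, and write $q=G_\varrho(x)$ with $x\in U$. Changing variables first by $G_\varrho$ and then by the map in \eqref{eq:IFT}, we obtain
\[
\fint_{B_r}\varphi\,d\Ln\leq C_1\int_U\varphi\circ G_\varrho\,d\Ln\leq C_2\int_T\varphi\big(G_\varrho(\Psi^\varrho_t(x))\big)\,dt=C_2\int_T\varphi(\Phi^\varrho_t(q))\,dt,
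\]
with $C_1,C_2$ independent of $r$, $q$ and $\varphi$. So we can take $\Phi_t\coloneqq\Phi_t^\varrho$.
\end{proof}

Next we estimate how much a horizontal translation changes a $BV_X$ function.

\begin{lemma}\label{lem:flow}
Let $g\in BV_{X,loc}(\Omega)$ and $p\in\Omega$. If $r>0$ is small enough, then every horizontal translation $\Phi$ of length $\ell\leq r$ is defined on $B_r$ and satisfies
\[
\int_{B_r}|g\circ\Phi-g|\,d\Ln\leq2r\,|D_Xg|(B_{2r}).
\]
\end{lemma}
\begin{proof}
We have $\Phi=\eta_\ell$, where $(\eta_s)_{0\leq s\leq\ell}$ is the flow of a field $V_s$ that is piecewise constant in $s$, with values in $\{\pm X_1,\dots,\pm X_m\}$. Trajectories starting in $B_r$ stay in $B_{2r}\Subset\Omega$, so the flow is defined on $B_r$. Its Jacobian $J_s$ satisfies $\partial_sJ_s=J_s\,(\dive V_s)\circ\eta_s$; in particular, $J_s\geq1/2$ if $r$ is small.

Given $\psi\in C_c^\infty(B_r)$ with $|\psi|\leq1$, define $\psi_s\in C^\infty_c(\eta_s(B_r))$ by $(\psi_s\circ\eta_s)J_s=\psi$, and extend it by zero. Then $|\psi_s|\leq2$, and differentiating in $s$ gives $\partial_s\psi_s=-\dive(\psi_sV_s)$. By a change of variables and \eqref{eq:BV},
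\begin{equation}\label{eq:transport}
\int(g\circ\Phi-g)\,\psi\,d\Ln=\int g\,(\psi_\ell-\psi_0)\,d\Ln=\int_0^\ell\!\!\int\psi_s\,dD_{V_s}g\,ds.
\end{equation}
The right-hand side is at most $2r|D_Xg|(B_{2r})$, and it suffices to take the supremum over $\psi$.
\end{proof}

We are ready to prove the main result.

\begin{proof}[Proof of Theorem \ref{teo:main}]
Arguing on each component, we may take $k=1$. By Proposition \ref{prop:spread} (i), Theorem \ref{teo:lebesgue} applies. Hence almost every $p\in\Omega$ is a Lebesgue point of $u$ and of $v$ at which $|D^s_Xu|(B_r)=o(\Ln(B_r))$. Fix such a point, and let $Q,C,T$ be as in Proposition \ref{prop:spread}.

Since $X_1(p),\dots,X_m(p)$ are linearly independent, there is an affine function $f$ with $f(p)=0$ and $Xf(p)=v(p)$. Set
\[
g\coloneqq u-u(p)-f,\qquad a(r)\coloneqq\fint_{B_r}|g|\,d\Ln.
\]
We have to show that $a(r)=o(r)$. As $D_Xg=(v-Xf)\Ln+D_X^su$, the choice of $p$ and the continuity of $f$ and $Xf$ give
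\[
a(r)\to0\qquad\text{and}\qquad|D_Xg|(B_r)=o(r^Q)\qquad\text{as }r\to0.
\]
For small $r$ and every $q\in B_{r/2}$, Proposition \ref{prop:spread} (ii) with $\varphi=|g-g(q)|$ yields
\[
a(r)\leq|g(q)|+\fint_{B_r}|g-g(q)|\,d\Ln\leq|g(q)|+C\int_T|g(\Phi_t(q))-g(q)|\,dt.
\]
We average over $q\in B_{r/2}$ and apply Lemma \ref{lem:flow}, with radius $Cr$, to each $\Phi_t$:
\[
a(r)\leq a(r/2)+C\,\Ln(T)\,\frac{2Cr\,|D_Xg|(B_{2Cr})}{\Ln(B_{r/2})}=a(r/2)+o(r).
\]
Given $\varepsilon>0$, we thus have $a(r)\leq a(r/2)+\varepsilon r$ for all small $r$. Iterating, $a(r)\leq a(2^{-j}r)+2\varepsilon r$ for every $j$. Letting $j\to\infty$ we get $a(r)\leq2\varepsilon r$, which completes the proof.
\end{proof}

\begin{rmk}\label{rmk:unique}
Formula \eqref{eq:transport} also shows that the approximate $X$-gradient is well defined. Let $g$ be the difference of two admissible functions $f$ in Definition \ref{def:diff}, with $k=1$. Then $g$ is of class $C^1_X$ near $p$ and $\int_{B_r}|g|\,d\Ln=o(r^{Q+1})$. If $X_ig(p)\neq0$ then, up to a change of sign, $X_ig\geq\lambda>0$ near $p$. Taking $\Phi=e^{rX_i}$ and $0\leq\psi\leq1$ in \eqref{eq:transport}, and using $\int\psi_s\,d\Ln=\int\psi\,d\Ln$, we find
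\[
\lambda r\int\psi\,d\Ln\leq3\int_{B_{2r}}|g|\,d\Ln.
\]
Letting $\psi$ increase to $1$ on $B_r$ gives $\lambda r\Ln(B_r)=o(r^{Q+1})$, which contradicts Proposition \ref{prop:spread} (i).
\end{rmk}

\begin{thebibliography}{99}
\bibitem{ABB} A. Agrachev, D. Barilari and U. Boscain, {\em A comprehensive introduction to sub-Riemannian geometry}. Cambridge University Press, 2020.
\bibitem{AFP} L. Ambrosio, N. Fusco and D. Pallara, {\em Functions of bounded variation and free discontinuity problems}. Oxford University Press, 2000.
\bibitem{AM} L. Ambrosio and V. Magnani, Weak differentiability of BV functions on stratified groups. {\em Math. Z.} 245 (2003), 123--153.
\bibitem{Bellaiche} A. Bella\"iche, The tangent space in sub-Riemannian geometry. In {\em Sub-Riemannian geometry}, Progr. Math. 144, Birkh\"auser, 1996, 1--78.
\bibitem{Bjorn} J. Bj\"orn, $L^q$-differentials for weighted Sobolev spaces. {\em Michigan Math. J.} 47 (2000), 151--161.
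\bibitem{CZ} A. P. Calder\'on and A. Zygmund, Local properties of solutions of elliptic partial differential equations. {\em Studia Math.} 20 (1961), 171--225.
\bibitem{DV} S. Don and D. Vittone, Fine properties of functions with bounded variation in Carnot-Carath\'eodory spaces. {\em J. Math. Anal. Appl.} 479 (2019), 482--530.
\bibitem{DIKS} E. Durand-Cartagena, L. Ihnatsyeva, R. Korte and M. Szuma\'nska, On Whitney-type characterization of approximate differentiability on metric measure spaces. arXiv:1207.5958.
\bibitem{Federer} H. Federer, {\em Geometric measure theory}. Springer, 1969.
\bibitem{FSSC} B. Franchi, R. Serapioni and F. Serra Cassano, Meyers-Serrin type theorems and relaxation of variational integrals depending on vector fields. {\em Houston J. Math.} 22 (1996), 859--890.
\bibitem{GN} N. Garofalo and D.-M. Nhieu, Isoperimetric and Sobolev inequalities for Carnot-Carath\'eodory spaces and the existence of minimal surfaces. {\em Comm. Pure Appl. Math.} 49 (1996), 1081--1144.
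\bibitem{HKST} J. Heinonen, P. Koskela, N. Shanmugalingam and J. T. Tyson, {\em Sobolev spaces on metric measure spaces}. Cambridge University Press, 2015.
\bibitem{Jean} F. Jean, Control of nonholonomic systems and sub-Riemannian geometry. arXiv:1209.4387.
\bibitem{Jerison} D. Jerison, The Poincar\'e inequality for vector fields satisfying H\"ormander's condition. {\em Duke Math. J.} 53 (1986), 503--523.
\bibitem{Krener} A. J. Krener, A generalization of Chow's theorem and the bang-bang theorem to nonlinear control problems. {\em SIAM J. Control} 12 (1974), 43--52.
\bibitem{LL} P. Lahti and Y. Li, Lipschitz numbers and fine differentiability on metric measure spaces. arXiv:2610.29359.
\bibitem{LM} E. Lanconelli and D. Morbidelli, On the Poincar\'e inequality for vector fields. {\em Ark. Mat.} 38 (2000), 327--342.
\bibitem{MM} A. Montanari and D. Morbidelli, Step-$s$ involutive families of vector fields, their orbits and the Poincar\'e inequality. arXiv:1106.2410.
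\bibitem{NSW} A. Nagel, E. M. Stein and S. Wainger, Balls and metrics defined by vector fields I: Basic properties. {\em Acta Math.} 155 (1985), 103--147.
\end{thebibliography}

\end{document}
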